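\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\begin{frontmatter}
\title{Spectra of Kolmogorov Operators without the Curse of Dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diffusion kernels estimate the Kolmogorov operator of a gradient flow from samples of its invariant density, but their error bounds require a sample size that is exponential in the dimension $d$. We prove that the eigenvalues and eigenfunctions of this operator can be estimated with a sample size and a running time that are polynomial in $d$. The result holds on a nonparametric class which contains all strongly convex potentials, multi-well potentials with bounded barriers, and products of these, on unbounded domains with or without a convex boundary. A Rayleigh--Ritz method with polynomials of degree $m$ recovers all eigenvalues below a fixed level with relative error $\mathcal{O}(1/m)$ from $d^{\mathcal{O}(m)}$ samples. We also prove that no estimator does better. For $d\le N\le\exp(d^{1/8})$ samples the minimax error is of exact order $\log d/\log N$, so the sample complexity of accuracy $\varepsilon$ is $d^{\Theta(1/\varepsilon)}$. In contrast, no graph Laplacian built from subexponentially many samples can reproduce both the diffusion coefficient and the low spectrum of the Ornstein--Uhlenbeck process. The upper bound rests on a dimension-free estimate for approximating eigenfunctions by polynomials in the energy norm, which we obtain by following a diffusion kernel as its bandwidth runs from zero to infinity.
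\end{abstract}
\end{frontmatter}

\section{Introduction}

Kernel methods such as Laplacian Eigenmaps \cite{BN} and Diffusion Maps \cite{CL} turn a data set into a matrix that approximates a differential operator. When the data are drawn from the invariant density $q=e^{-U}$ of the gradient flow $dx=-\nabla U(x)\,dt+\sqrt2\,dW_t$, the operator of interest is the generator
\begin{align}\label{generator}
\cL f=\Delta f+\nabla f\cdot\frac{\nabla q}{q}.
\end{align}
Its eigenvalues are the relaxation rates of the flow. Its eigenfunctions serve as reaction coordinates \cite{CKLMN} and as a basis for forecasting \cite{BGH}.

Invariant densities are usually not bounded away from zero. To handle this, Berry and Harlim \cite{BH} analyzed variable bandwidth kernels,
\begin{align}\label{vbkernel}
K^S_\epsilon(x,y)=h\left(\frac{|x-y|^2}{\epsilon\rho(x)\rho(y)}\right),
\end{align}
and proved pointwise error bounds for $\cL$ on non-compact manifolds. They left spectral convergence and non-compact boundaries open. Their bounds also contain the factor $N^{-1/2}\epsilon^{-2-d/4}$, so the number of samples $N$ must grow exponentially with the dimension $d$.

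Later work has not removed this exponential cost. Spectral error bounds for graph Laplacians are known on closed manifolds \cite{GGHS}, and there are convergence results for Gaussian data in fixed dimension \cite{DH}. Garc\'ia Trillos, Li and Venkatraman \cite{GLV} identified the minimax rate $N^{-2/(d+4)}$ for eigenpairs in $H^1$. Chaubet and Divol \cite{CD} found the minimax rate $N^{-4s/(4s+d)}+N^{-1/2}$ for eigenvalues when the density has $s$ derivatives. For fixed smoothness these rates say nothing until $\log N$ is of order $d$. Galerkin estimators \cite{Klus,PV20,PVB,CB} can have rates whose exponent does not involve $d$. However, those rates assume that the eigenfunctions are regular relative to the trial space, which moves the dependence on $d$ into norms of the unknown eigenfunctions. To our knowledge, no estimator has been shown to work with polynomially many samples under structural assumptions on $U$ alone, even for strongly convex $U$.

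This paper determines the sample complexity of the problem in high dimension. We show that $d^{\mathcal{O}(1/\varepsilon)}$ samples give the low spectrum of $\cL$ to accuracy $\varepsilon$, for a class of potentials which need not be convex or smooth. We also show that $d^{\Omega(1/\varepsilon)}$ samples are necessary, even for smooth strongly convex potentials. The estimator is the Galerkin method with a polynomial kernel, and it is not new. The new results are the dimension-free bound on its error and the matching lower bound.

Several earlier ideas enter the proof. Klartag and Putterman \cite{KP} showed that Rayleigh quotients decrease when a log-concave measure is convolved with Gaussians. We adapt their computation to non-convex potentials and use it as a frequency function, in the sense of unique continuation \cite{Poon}. Our hypothesis on tilted covariances comes from the work of Bauerschmidt and Bodineau \cite{BB} and of Chen and Eldan \cite{CE} on logarithmic Sobolev inequalities. Bizeul and Klartag \cite{BK} found the scale $\log d/\log N$ in a different problem, the regression of Lipschitz functions, under a hypothesis on polynomial approximation in $L^2$. According to \cite[Appendix A]{LMV}, they have announced Gaussian-rate approximation for strongly log-concave measures. We have not seen that proof, and it may overlap with the convex case of Lemma~\ref{decay}. We neither use nor claim such an $L^2$ theorem. Eigenvalue errors depend instead on approximating the gradient of an eigenfunction by the gradient of a polynomial.

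Section~\ref{results} states the theorems and Section~\ref{algorithm} describes the algorithm. Section~\ref{OU} treats the Ornstein--Uhlenbeck process, where graph Laplacians fail, and Section~\ref{examples} gives non-convex examples. Section~\ref{conclusion} summarizes the results and their limits. The proofs of the two theorems are in the three appendices.

\section{Main Result}\label{results}

Let $q=e^{-U}$ be a probability density on $\R^d$, where $U$ takes values in $(-\infty,\infty]$. For $t\ge0$ and $\theta\in\R^d$ define the tilted density
\[
q^{t,\theta}(x)\propto e^{\theta\cdot x-t|x|^2/2}q(x).
\]
For $\kappa\ge0$, let $\cQ_{d,\kappa}$ be the class of densities such that:
\begin{itemize}
\item[(H1)] the function $U(x)+\frac{\kappa-1}{2}|x|^2$ is convex;
\item[(H2)] for $0\le t\le\kappa$ and all $\theta$, the density $q^{t,\theta}$ is normalizable and $\Cov(q^{t,\theta})\le I$.
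\end{itemize}
When $\kappa=0$, (H2) follows from (H1), so $\cQ_{d,0}$ consists of all densities with $\nabla^2U\ge I$. The classes increase with $\kappa$. The bound $I$ in (H2) only fixes the unit of length (see Section~\ref{algorithm}).

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(q)$. Let $H^1$ be the closure of $C_c^\infty(\R^d)$ in the norm $(\|f\|^2+\|\nabla f\|^2)^{1/2}$, and let $-\cL$ be the self-adjoint operator of the form $\|\nabla f\|^2$ on $H^1$. This is the operator \eqref{generator}, with Neumann conditions if the convex set $\{U<\infty\}$ has a boundary.

Let $\cP_m$ be the space of polynomials of degree at most $m$, with dimension $M=\binom{d+m}{m}$. Given independent samples $x_1,\dots,x_N$ from $q$, define for $p,v\in\cP_m$,
\begin{align}\label{forms}
A(p,v)=\frac1N\sum_{i=1}^N\nabla p(x_i)\cdot\nabla v(x_i),\qquad B(p,v)=\frac1N\sum_{i=1}^Np(x_i)v(x_i).
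\end{align}
When $B$ is positive definite, let $0=\hat\lambda_0\le\dots\le\hat\lambda_{M-1}$ be the eigenvalues of $A$ relative to $B$, with $B$-orthonormal eigenfunctions $\hat\phi_j\in\cP_m$.

\begin{theorem}\label{upper}
For each $\kappa\ge0$ there is a constant $C_\kappa$, depending only on $\kappa$, with the following property. Let $d,m,N\ge1$ and $q\in\cQ_{d,\kappa}$. Then $-\cL$ has discrete spectrum $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$. With probability at least $1-(C_\kappa d)^{2m}/N$, the form $B$ is positive definite and the following hold.
\begin{itemize}
\item[(a)] For all $k<M$ we have $\hat\lambda_k\ge(1-1/m)\lambda_k$. Every $k$ with $C_\kappa(1+\lambda_k)\le m$ satisfies $k<M$ and
\begin{align}\label{errorbound}
|\hat\lambda_k-\lambda_k|\le C_\kappa\,\frac{\lambda_k(1+\lambda_k)}{m}.
\end{align}
\item[(b)] Let $-\cL\phi=\lambda\phi$ with $\lambda>0$ and $\|\phi\|=1$, and let $0<\vartheta\le1$. There is a function $\hat\phi$ in the span of $\{\hat\phi_j:|\hat\lambda_j-\lambda|\le\vartheta\lambda\}$ such that
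\[
\|\phi-\hat\phi\|+\lambda^{-1/2}\|\nabla(\phi-\hat\phi)\|\le C_\kappa\,\frac{1+\lambda}{\vartheta\sqrt m}.
\]
\end{itemize}
\end{theorem}

The next theorem shows that the relation between accuracy and sample size in \eqref{errorbound} cannot be improved by any method.

\begin{theorem}\label{lower}
There are absolute constants $c>0$ and $d_0$ with the following property. Let $d\ge d_0$, $1\le k\le d/2$ and $d\le N\le\exp(d^{1/8})$. For every estimator $\tilde\lambda=\tilde\lambda(x_1,\dots,x_N)$ there is a density $q\in\cQ_{d,0}$, with $U\in C^\infty(\R^d)$ and $\lambda_k\le3$, such that
\[
P\left(|\tilde\lambda-\lambda_k|\ge c\,\frac{\log d}{\log N}\right)\ge\frac13 .
\]
\end{theorem}

Combining the two theorems gives the minimax rate.

\begin{cor}\label{minimax}
Let $d\ge d_0(\kappa)$, $1\le k\le d/2$ and $d\le N\le\exp(d^{1/8})$. Then
\[
\frac c3\,\frac{\log d}{\log N}\;\le\;\inf_{\tilde\lambda}\ \sup_{q\in\cQ_{d,\kappa},\ \lambda_k\le3}\E|\tilde\lambda-\lambda_k|\;\le\;C'_\kappa\,\frac{\log d}{\log N}.
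\]
\end{cor}
\begin{proof}
The lower bound follows from Theorem~\ref{lower}. For the upper bound, take $d\ge C_\kappa$ and $m=\lfloor\log N/(8\log d)\rfloor$. Use the estimator $\min(\hat\lambda_k,3)$, or $3$ if $\hat\lambda_k$ is undefined. Its error never exceeds $3$, which settles the case $m<4C_\kappa$. Otherwise \eqref{errorbound} holds outside an event of probability at most $d^{4m}/N\le N^{-1/2}$.
\end{proof}

The error in Theorem~\ref{upper} has two components. The first comes from restricting the eigenproblem to $\cP_m$. In \ref{continuous} we bound it, in relative terms, by a multiple of
\begin{align}\label{eta}
\eta(\lambda)=\frac{8\pi e^{2\kappa}(\kappa+2\lambda)}{m+1}.
\end{align}
This quantity involves neither the dimension, nor the index of the eigenvalue, nor any upper bound on the derivatives of $U$. The second component comes from replacing integrals by the sums \eqref{forms}, and it is bounded in \ref{discrete}. It is the only place where $d$ appears, through $M\le(2d)^m$.

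The bound \eqref{errorbound} needs no gap between eigenvalues, and it holds simultaneously for all eigenvalues below a given level. This matters in high dimension, where such eigenvalues are numerous and clustered. For the same reason, part (b) compares $\phi$ with a cluster of estimated eigenfunctions.

\section{Details of the numerical implementation}\label{algorithm}

The space $\cP_m$ is the reproducing kernel Hilbert space of the kernel $(1+x\cdot y)^m$, so \eqref{forms} is an instance of the kernel Galerkin methods of \cite{PVB,CB}. To compute with it, choose any basis $p_1,\dots,p_M$ of $\cP_m$, form the matrices $A_{ab}=A(p_a,p_b)$ and $B_{ab}=B(p_a,p_b)$, and solve
\[
A\vec v=\hat\lambda B\vec v,\qquad \hat\phi=\sum_{a=1}^Mv_ap_a .
\]
With the monomial basis, assembly takes $\mathcal{O}(NdM^2)$ arithmetic operations, and what remains is a symmetric eigenproblem of size $M$. For $d\ge C_\kappa$, the choice $m=\lfloor\log N/(8\log d)\rfloor$ requires no knowledge of $q$ and gives $M\le N^{1/4}$. No bandwidth, density estimate or boundary detection is needed. The eigenfunctions are polynomials, so they can be evaluated away from the data.

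The method commutes with changes of scale. Suppose that $U+\frac a2|x|^2$ is convex for some $a\ge0$, and that $\Cov(q^{t,\theta})\le\sigma^2I$ for all $t\ge0$ and all $\theta$. Then the density of $x/\sigma$ belongs to $\cQ_{d,\kappa}$ with
\begin{align}\label{scale}
\kappa=1+a\sigma^2.
\end{align}
The rescaling multiplies both $\lambda_k$ and $\hat\lambda_k$ by $\sigma^2$. The relative error for the original data is therefore $C_\kappa(1+\sigma^2\lambda_k)/m$, and $\sigma$ need not be known.

\section{Application to Ornstein--Uhlenbeck processes in high dimension}\label{OU}

The main non-compact example in \cite{BH} is the Ornstein--Uhlenbeck process, for which $q$ is the standard Gaussian density. Here $\lambda_1=\dots=\lambda_d=1$ and $\lambda_{d+1}=2$. We show that the exponential cost of graph Laplacians in this example is not an artifact of their error analysis.

Call an $N\times N$ matrix $L$ a \emph{graph Laplacian} if it has nonnegative off-diagonal entries, zero row sums and real eigenvalues. This includes the matrices built in \cite{BH} from \eqref{vbkernel}, for every bandwidth function and normalization. Let $0=\mu_0\le\dots\le\mu_{N-1}$ be the eigenvalues of $-L$. At $x=x_i$ we have $\cL|x-x_i|^2=2d$. So if $L$ approximates $\cL$ on quadratic functions, its average diffusion coefficient
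\[
\Gamma(L)=\frac1{2Nd}\sum_{i,j}L_{ij}|x_j-x_i|^2
\]
must be close to $1$.

\begin{prop}\label{nograph}
Let $x_1,\dots,x_N$ be independent standard Gaussian vectors in $\R^d$. With probability at least $1-N^2e^{-d/256}$, every graph Laplacian satisfies $\mu_k\le\frac43\Gamma(L)$ for all $k\le N/8$.
\end{prop}
\begin{proof}
We use the bound of \cite[Lemma 1]{LM},
\begin{align}\label{chisq}
P\big(\chi^2_d\le d-2\sqrt{du}\big)\le e^{-u}.
\end{align}
With the stated probability it gives $|x_i-x_j|^2\ge\frac74d$ for all $i\ne j$. Then
\[
(N-k)\mu_k\le\operatorname{tr}(-L)=\sum_{i\ne j}L_{ij}\le\tfrac87N\,\Gamma(L),
\]
and $(8/7)^2<4/3$.
\end{proof}

Thus for $8(d+1)\le N\le e^{d/1000}$, a graph Laplacian with the correct diffusion coefficient underestimates $\lambda_{d+1}=2$ by at least a third. Theorem~\ref{upper} recovers this eigenvalue to any fixed accuracy from polynomially many samples.

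The same process also gives the lower bound. In \ref{lowerproof} we couple the slowest coordinate $s$ of a Gaussian density to a random function $\xi$ of the other coordinates, of degree $m$ on each sphere. The potential stays strongly convex. With $d^{\,cm}$ samples the values of $\xi$ look like independent noise, and the data cannot be told apart from Gaussian data. However, the test function $s+\beta\xi$ gains variance of order $\beta$ at an energy cost of order $m\beta^2$. Taking $\beta$ of order $1/m$ lowers the spectral gap by order $1/m$.

\section{Application to non-convex potentials and noisy manifolds}\label{examples}

We now list densities that satisfy our hypotheses after the rescaling \eqref{scale}. In each case $\kappa$ is independent of $d$.

The first example is a multi-well potential $U=V+W$, where $\nabla^2V\ge bI$ with $b>0$, $\nabla^2W\ge-aI$, and $W$ is bounded. By the Brascamp--Lieb inequality and the Holley--Stroock perturbation lemma \cite{BGL}, every tilt has Poincar\'e constant at most $\sigma^2=e^{\sup W-\inf W}/b$. Its covariance obeys the same bound. The number and positions of the wells are unrestricted. We may also restrict $q$ to any convex domain, bounded or not.

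The second example is data near a manifold. Let $q$ be the density of $X'+\sqrt sZ$, where $Z$ is standard Gaussian and $X'$ has an arbitrary distribution in a ball of radius $R$. For instance, $X'$ may lie on a manifold of any dimension. Completing the square shows that $q^{t,\theta}$ is the law of
\[
\frac{X''+s\theta}{1+st}+\sqrt{\frac{s}{1+st}}\,Z,
\]
with $X''$ in the same ball and independent of $Z$. Hence we can take $\sigma^2=R^2+s$. Formula \eqref{hessian} below gives $a=R^2/s^2$. The operator being estimated is that of the noisy density.

Finally, a tilt of a product is the product of the tilts, so $\cQ_{d,\kappa}\times\cQ_{d',\kappa}\subset\cQ_{d+d',\kappa}$. The class is also invariant under rotations. It therefore contains $d$ independent double wells in an unknown orthonormal frame, a density with $2^d$ modes. Independence is not essential: uniform bounds on tilted covariances are proved in \cite{BD} for ferromagnetic $\varphi^4$ lattice models with bounded susceptibility.

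\section{Conclusion}\label{conclusion}

For the classes $\cQ_{d,\kappa}$, the low spectrum of the Kolmogorov operator can be estimated in polynomial time from polynomially many samples, and the minimax eigenvalue error in high dimension is of order $\log d/\log N$. Graph Laplacians cannot reach this regime. Diffusion kernels nevertheless drive the proof, since it is at the level of the density that they link eigenfunctions to polynomials.

Several limitations remain. The theorems concern densities on $\R^d$ and the operator \eqref{generator}. They do not cover noise-free data on curved manifolds, or the other normalizations considered in \cite{BH}. The constants grow quickly with $\kappa$, and we have not tested the method numerically. When $d$ is fixed and $N\to\infty$, Theorem~\ref{upper} gives spectral convergence on non-compact domains with boundary, but only at a logarithmic rate. We have proved optimality for eigenvalues and not for eigenfunctions. It is open whether (H2) can be replaced by a logarithmic Sobolev inequality.

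\appendix

\section{Convergence rates of the continuous eigenproblem}\label{continuous}

Fix $q\in\cQ_{d,\kappa}$. This appendix bounds the error made by restricting $\cL$ to $\cP_m$ when all integrals are exact. The argument is by duality. A linear functional that vanishes on $\cP_m$ is strongly damped by a diffusion kernel of bandwidth larger than $1/m$ (\ref{vanish}). An eigenfunction is almost unchanged by a kernel of small bandwidth. Comparing these two facts shows that the functional is small on the eigenfunction (\ref{approx}).

\subsection{The diffusion kernel as a function of its bandwidth}

Put $\chi(t)=1/(1+(t-\kappa)_+)$. For $t\ge\kappa$ the potential of $q^{t,\theta}$ is $(1+t-\kappa)$-strongly convex. The Brascamp--Lieb inequality \cite{BGL} then gives
\begin{align}\label{BL}
\Var_{q^{t,\theta}}(f)\le\chi(t)\int|\nabla f|^2q^{t,\theta}\,dx\qquad(t\ge\kappa).
\end{align}
Together with (H2), this shows that $\Cov(q^{t,\theta})\le\chi(t)I\le I$ for all $t\ge0$ and all $\theta$. The covariance is the Hessian in $\theta$ of the logarithm of the normalizing constant. Hence the mean $a(t,\theta)$ of $q^{t,\theta}$ is $1$-Lipschitz in $\theta$, and
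\begin{align}\label{subgauss}
\int e^{v\cdot(x-a(t,\theta))}q^{t,\theta}\,dx\le e^{|v|^2/2}\qquad(v\in\R^d).
\end{align}
Since $a(t,0)$ is continuous in $t$, for all $r,t_0>0$ there is $C=C(q,r,t_0)$ such that
\begin{align}\label{moments}
\int|x|^rq^{t,\theta}\,dx\le C(1+|\theta|)^r\qquad(0\le t\le t_0).
\end{align}
The constant here depends on $d$. It is used only to justify limits and does not enter our estimates.

Let $X\sim q$, let $Z$ be an independent standard Gaussian vector, and set $Y_\epsilon=X+\sqrt\epsilon Z$. The density of $Y_\epsilon$ is $q_\epsilon=q*\gamma_\epsilon$, where $\gamma_\epsilon$ is the Gaussian density with covariance $\epsilon I$. Write $\|\cdot\|_\epsilon$ and $\langle\cdot,\cdot\rangle_\epsilon$ for the norm and inner product of $L^2(q_\epsilon)$, and let $\cL_\epsilon=\Delta+\nabla\log q_\epsilon\cdot\nabla$. With $t=1/\epsilon$, the law of $X$ given $Y_\epsilon=y$ is $q^{t,ty}$. Define
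\[
P_\epsilon g=g*\gamma_\epsilon,\qquad Q_\epsilon f(y)=\int f\,q^{t,ty}\,dx,\qquad\cK_\epsilon=P_\epsilon Q_\epsilon .
\]
The maps $P_\epsilon:L^2(q_\epsilon)\to L^2(q)$ and $Q_\epsilon:L^2(q)\to L^2(q_\epsilon)$ are conditional expectations, and they are adjoint to each other. So $\cK_\epsilon$ is self-adjoint and $0\le\cK_\epsilon\le I$. It is the diffusion operator with kernel $\int\gamma_\epsilon(y-x)\gamma_\epsilon(y-x')q_\epsilon(y)^{-1}dy$ with respect to $q$.

Differentiating $\log q_\epsilon$ twice gives
\begin{align}\label{hessian}
-\nabla^2\log q_\epsilon(y)=tI-t^2\Cov(q^{t,ty})\ge\big(t-t^2\chi(t)\big)I=\frac{\Omega'(\epsilon)}{\Omega(\epsilon)}I,
\end{align}
where
\[
\Omega(\epsilon)=\epsilon\exp\int_0^{1/\epsilon}\chi(t)\,dt=
\begin{cases}e^\kappa\big(1+(1-\kappa)\epsilon\big),&\kappa\epsilon\le1,\\ \epsilon e^{1/\epsilon},&\kappa\epsilon\ge1.\end{cases}
\]
The function $\Omega$ is $C^1$ and satisfies $\Omega(0)=e^\kappa$ and $\Omega'\ge-\kappa e^\kappa$. Also $\Omega\ge1+\epsilon$, because $\chi(t)\ge1/(1+t)$, and $\Omega(\epsilon)/\epsilon\to1$ as $\epsilon\to\infty$. We will measure bandwidth by the increasing bijection $\tau(\epsilon)=\int_0^\epsilon ds/\Omega(s)$ of $[0,\infty)$. Since $\frac{d}{d\tau}\log\Omega=\Omega'$, we have
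\begin{align}\label{clock}
\tau\le\epsilon,\qquad\lim_{\epsilon\to\infty}\frac{\tau}{\log\epsilon}=1,\qquad\Omega\ge e^\kappa(1-\kappa e^\kappa\tau).
\end{align}

Call a linear functional \emph{tame} if it has the form $\ell(g)=\langle h,g\rangle+\langle w,\nabla g\rangle$, where the function $h$ and the vector field $w$ are measurable and grow at most polynomially. Its \emph{flow} is
\begin{align}\label{flow}
F_\epsilon(y)=\frac{\ell(\gamma_\epsilon(y-\cdot))}{q_\epsilon(y)}=\E\left[h(X)+\epsilon^{-1/2}w(X)\cdot Z\ \Big|\ Y_\epsilon=y\right].
\end{align}
Then $\langle F_\epsilon,g\rangle_\epsilon=\ell(P_\epsilon g)$ for $g$ of polynomial growth. If $w=0$ then $F_\epsilon=Q_\epsilon h$.

Every derivative of $F_\epsilon(y)$ or $\log q_\epsilon(y)$, of positive order, is a polynomial in $y$, $1/\epsilon$ and integrals of polynomially bounded functions against $q^{t,ty}$. By \eqref{moments}, $F_\epsilon$ and all these derivatives grow polynomially in $y$, locally uniformly in $\epsilon>0$. Since $q_\epsilon$ has moments of all orders, the differentiations under the integral and the integrations by parts below are valid. The next lemma adapts the computation in \cite[Section 2]{KP}.

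\begin{lem}[Evolution of flows]\label{evolution}
If $F$ and $G$ are flows of tame functionals, then
\begin{align}
\frac d{d\epsilon}\langle F,G\rangle_\epsilon&=-\langle\nabla F,\nabla G\rangle_\epsilon=\langle\cL_\epsilon F,G\rangle_\epsilon,\label{first}\\
\frac d{d\epsilon}\left(\Omega\,\|\nabla F\|_\epsilon^2\right)&\le-\Omega\,\|\cL_\epsilon F\|_\epsilon^2 .\label{second}
\end{align}
\end{lem}
\begin{proof}
Both $q_\epsilon$ and $F_\epsilon q_\epsilon$ solve the heat equation $\partial_\epsilon u=\frac12\Delta u$. Hence $\partial_\epsilon F=\cL_\epsilon F-\frac12\Delta F$. Therefore
\[
\frac d{d\epsilon}\langle F,G\rangle_\epsilon=\int\left(F\partial_\epsilon G+G\partial_\epsilon F+\tfrac12\Delta(FG)\right)q_\epsilon=\int\left(F\cL_\epsilon G+G\cL_\epsilon F+\nabla F\cdot\nabla G\right)q_\epsilon,
\]
and integration by parts gives \eqref{first}. In the same way,
\[
\frac d{d\epsilon}\|\nabla F\|_\epsilon^2=\int\left(2\nabla F\cdot\nabla\cL_\epsilon F-\nabla F\cdot\nabla\Delta F+\tfrac12\Delta|\nabla F|^2\right)q_\epsilon=-2\|\cL_\epsilon F\|_\epsilon^2+\|\nabla^2F\|_\epsilon^2,
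\]
with the Frobenius norm on $\nabla^2F$. By the integrated Bochner formula and \eqref{hessian},
\[
\|\nabla^2F\|_\epsilon^2=\|\cL_\epsilon F\|_\epsilon^2+\left\langle(\nabla^2\log q_\epsilon)\nabla F,\nabla F\right\rangle_\epsilon\le\|\cL_\epsilon F\|_\epsilon^2-\frac{\Omega'}{\Omega}\|\nabla F\|_\epsilon^2 .
\]
This proves \eqref{second}.
\end{proof}

\subsection{Functionals that vanish on polynomials}\label{vanish}

\begin{lem}[Decay of flows]\label{decay}
Let $m\ge0$, and let $F$ be the flow of a tame functional $\ell$ that vanishes on $\cP_m$. Then $e^{(m+1)\tau(\epsilon)}\|F_\epsilon\|_\epsilon^2$ is non-increasing in $\epsilon>0$.
\end{lem}
\begin{proof}
Write $S(\epsilon)=\|F_\epsilon\|_\epsilon^2$ and $D(\epsilon)=\|\nabla F_\epsilon\|_\epsilon^2$. The Fourier transform of $F_\epsilon q_\epsilon$ at frequency $v$ is $e^{-\epsilon|v|^2/2}\ell(e^{-iv\cdot x})$. So if $S$ vanishes at one bandwidth it vanishes at all of them, and we may assume $S>0$.

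Define $\nu=\Omega D/S$. By \eqref{first}, $\nu=-\frac d{d\tau}\log S$. Since $D=-\langle F,\cL_\epsilon F\rangle_\epsilon$, inequality \eqref{second} and the Cauchy--Schwarz inequality give
\[
\frac{d\nu}{d\epsilon}\le\frac{\Omega}{S^2}\left(D^2-S\,\|\cL_\epsilon F\|_\epsilon^2\right)\le0 .
\]
Thus $\nu$ decreases to a limit $\nu_\infty\ge0$. By \eqref{clock}, $\log S(\epsilon)=-(\nu_\infty+o(1))\log\epsilon$ as $\epsilon\to\infty$. It remains to show that $S(\epsilon)=\mathcal{O}(\epsilon^{-m-1})$, with any constant. This will force $\nu\ge\nu_\infty\ge m+1$, which is the claim.

Put $\sigma=\epsilon^{-1/2}$ and $e_{\sigma,z}(x)=\exp(\sigma z\cdot x-\sigma^2|x|^2/2)$. Then
\[
F_\epsilon(z/\sigma)=\Phi(\sigma,z):=\frac{\ell(e_{\sigma,z})}{\int e_{\sigma,z}\,q\,dx},
\]
and $\Phi$ is smooth for $\sigma\in[0,1]$. The $j$-th derivative of $e_{\sigma,z}$ at $\sigma=0$ is a polynomial in $x$ of degree at most $j$. Hence the derivatives of $\Phi$ of orders $0,\dots,m$ vanish at $\sigma=0$. The derivative of order $m+1$ is a polynomial in integrals against $q^{\sigma^2,\sigma z}$ of functions bounded by $C(1+|x|+|z|)^C$. By \eqref{moments} and Taylor's theorem, $|\Phi(\sigma,z)|\le C\sigma^{m+1}(1+|z|)^C$ for $\sigma\le1$. Finally, $S(\epsilon)=\E\,\Phi(\sigma,\sigma X+Z)^2=\mathcal{O}(\sigma^{2m+2})$.
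\end{proof}

\subsection{Energy estimates and discreteness of the spectrum}

\begin{lem}[Energy of the smoothed function]\label{energy}
For $f\in H^1$ and $\epsilon>0$,
\begin{align}
\Omega(\epsilon)\|\nabla\cK_\epsilon f\|^2+\int_0^\epsilon\Omega(s)\|\cL_sQ_sf\|_s^2\,ds&\le e^\kappa\|\nabla f\|^2,\label{energy1}\\
\langle f,(I-\cK_\epsilon)f\rangle&\le e^\kappa\tau(\epsilon)\|\nabla f\|^2.\label{energy2}
\end{align}
Moreover, $\cK_\epsilon f\to f$ weakly in $H^1$ as $\epsilon\to0$.
\end{lem}
\begin{proof}
Let $f\in C_c^\infty$ and $F_\epsilon=Q_\epsilon f$. We have $\nabla F_\epsilon(y)=t\Cov_{q^{t,ty}}(f,x)$. For $t\ge\kappa$, \eqref{BL} gives $|\nabla F_\epsilon|^2\le t^2\chi(t)^2Q_\epsilon|\nabla f|^2$. Since $t\chi(t)\to1$, it follows that $\limsup_{\epsilon\to0}\|\nabla F_\epsilon\|_\epsilon\le\|\nabla f\|$. Integrating \eqref{second} yields
\[
\Omega(\epsilon)\|\nabla F_\epsilon\|_\epsilon^2+\int_0^\epsilon\Omega(s)\|\cL_sF_s\|_s^2\,ds\le e^\kappa\|\nabla f\|^2 .
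\]
This implies \eqref{energy1}, because $\nabla\cK_\epsilon f=P_\epsilon\nabla F_\epsilon$.

By \eqref{BL} again, $\|f\|^2-\|F_\epsilon\|_\epsilon^2=\E\Var(f(X)\mid Y_\epsilon)\to0$ as $\epsilon\to0$. So \eqref{first} gives
\[
\langle f,(I-\cK_\epsilon)f\rangle=\int_0^\epsilon\|\nabla F_s\|_s^2\,ds\le e^\kappa\tau(\epsilon)\|\nabla f\|^2 .
\]

By \eqref{energy1}, the operator $\cK_\epsilon$ is bounded on $H^1$, uniformly in $\epsilon$. The map $f\mapsto(\cL_sQ_sf)_{s>0}$ is likewise bounded for the norm $(\int_0^\infty\Omega\|\cdot\|_s^2ds)^{1/2}$. Both extend continuously to $H^1$, and we keep the same notation for the extensions. The two inequalities persist. Finally, \eqref{energy2} and $0\le\cK_\epsilon\le I$ show that $\cK_\epsilon f\to f$ in $L^2(q)$. With the uniform bound in $H^1$, this gives the weak convergence.
\end{proof}

Suppose that $h\in L^2(q)$ is orthogonal to $\cP_m$. It is a limit of polynomially bounded functions orthogonal to $\cP_m$, so Lemma~\ref{decay} gives
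\begin{align}\label{Qdecay}
\|Q_\epsilon h\|_\epsilon^2\le e^{-(m+1)\tau}\|h\|^2.
\end{align}
If also $h\in H^1$, then \eqref{energy2} gives $(1-e^{-(m+1)\tau})\|h\|^2\le e^\kappa\tau\|\nabla h\|^2$. Letting $\tau\to0$, we find $\|\nabla h\|^2\ge e^{-\kappa}(m+1)\|h\|^2$. Since $\cP_m$ is finite dimensional and $m$ is arbitrary, the min-max principle shows that $-\cL$ has discrete spectrum. The case $m=0$ gives
\begin{align}\label{gap}
\lambda_1\ge e^{-\kappa}.
\end{align}

\subsection{Approximation of eigenfunctions in the energy norm}\label{approx}

For $f\in H^1$, let $\Pi f\in\cP_m$ be the polynomial that minimizes $\|\nabla(f-p)\|$ and has the same mean as $f$. The following estimate is the core of Theorem~\ref{upper}.

\begin{lem}[Dimension-free approximation]\label{core}
Let $f$ lie in the span of the eigenfunctions of $-\cL$ with eigenvalues at most $\Lambda$. Then, with $\eta$ as in \eqref{eta},
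\[
\|\nabla(f-\Pi f)\|^2\le\eta(\Lambda)\,\|\nabla f\|^2 .
\]
\end{lem}
\begin{proof}
Normalize so that $\|\nabla f\|=1$. We regard $\epsilon$ as a function of $\tau$, and set $r(\tau)=\Omega(\epsilon)\|\cL_\epsilon Q_\epsilon f\|_\epsilon$.

\emph{Step 1: $r$ is bounded on average.} The function $g=-\cL f$ satisfies $\langle f,g\rangle=1$ and $\|\nabla g\|\le\Lambda$. Apply the Cauchy--Schwarz inequality to the nonnegative form in \eqref{energy2}. This gives
\[
\langle\nabla\cK_\epsilon f,\nabla f\rangle=\langle\cK_\epsilon f,g\rangle=1-\langle(I-\cK_\epsilon)f,g\rangle\ge1-e^\kappa\Lambda\tau .
\]
Therefore $\|\nabla\cK_\epsilon f\|^2\ge2\langle\nabla\cK_\epsilon f,\nabla f\rangle-1\ge1-2e^\kappa\Lambda\tau$. By \eqref{clock} and the inequality $(1-a)_+(1-b)_+\ge1-a-b$ for $a,b\ge0$,
\[
\Omega\,\|\nabla\cK_\epsilon f\|^2\ge e^\kappa-J\tau,\qquad J:=e^{2\kappa}(\kappa+2\Lambda).
\]
Since $d\epsilon=\Omega\,d\tau$, inequality \eqref{energy1} now reads
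\begin{align}\label{average}
\int_0^\tau r(\tau')^2\,d\tau'\le J\tau\qquad(\tau>0).
\end{align}

\emph{Step 2: the dual flow is small.} Let $\ell(g)=\langle w,\nabla g\rangle$ be a tame functional that vanishes on $\cP_m$, and let $G$ be its flow. By \eqref{flow} and \eqref{clock}, $\|G_\epsilon\|_\epsilon^2\le\|w\|^2/\epsilon\le\|w\|^2/\tau$. Use this bound at $\tau/2$, and apply Lemma~\ref{decay} between $\tau/2$ and $\tau$. The result is
\begin{align}\label{omega}
\|G_\epsilon\|_\epsilon\le\omega(\tau)\|w\|,\qquad\omega(\tau):=\sqrt{2/\tau}\;e^{-(m+1)\tau/4},\qquad\int_0^\infty\omega\,d\tau=\sqrt{\frac{8\pi}{m+1}}.
\end{align}

\emph{Step 3: pairing the two flows.} For $u\in C_c^\infty$ we have $\ell(\cK_\epsilon u)=\langle G_\epsilon,Q_\epsilon u\rangle_\epsilon$, which tends to $0$ as $\epsilon\to\infty$. By \eqref{first},
\[
|\ell(\cK_{\epsilon_0}u)|\le\int_{\epsilon_0}^\infty\|G_\epsilon\|_\epsilon\,\|\cL_\epsilon Q_\epsilon u\|_\epsilon\,d\epsilon .
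\]
Both sides are continuous in $u\in H^1$, by Lemma~\ref{energy} and because $\int_{\epsilon_0}^\infty\|G_\epsilon\|_\epsilon^2\,\Omega^{-1}d\epsilon<\infty$. So we may take $u=f$. Letting $\epsilon_0\to0$ and using the weak convergence in Lemma~\ref{energy}, we obtain
\[
|\ell(f)|\le\|w\|\int_0^\infty\omega\,r\,d\tau\le\|w\|\left(\int_0^\infty\omega\,d\tau\right)^{1/2}\left(\int_0^\infty\omega\,r^2\,d\tau\right)^{1/2}.
\]
The function $\omega$ is decreasing, so each set $\{\omega>a\}$ is an interval starting at $0$. Applying \eqref{average} on these intervals and integrating in $a$ gives $\int\omega r^2\le J\int\omega$. By \eqref{omega},
\[
|\ell(f)|^2\le\frac{8\pi J}{m+1}\|w\|^2=\eta(\Lambda)\|w\|^2 .
\]

To conclude, take $f_n\in C_c^\infty$ converging to $f$ in $H^1$, and set $w_n=\nabla(f_n-\Pi f_n)$. The corresponding functionals are tame and vanish on $\cP_m$. As $n\to\infty$, both $\langle w_n,\nabla f\rangle$ and $\|w_n\|^2$ converge to $\|\nabla(f-\Pi f)\|^2$. The lemma follows.
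\end{proof}

\subsection{Error in the Ritz values}

Let $\lambda_0^{(m)}\le\dots\le\lambda_{M-1}^{(m)}$ be the eigenvalues of the form $\|\nabla p\|^2$ relative to $\|p\|^2$ on $\cP_m$. By the min-max principle, $\lambda_k^{(m)}\ge\lambda_k$. The reverse bound follows from Lemma~\ref{core} by a standard argument (compare \cite{Kny}).

\begin{lem}\label{ritz}
If $\eta=\eta(\lambda_k)<1$, then $k<M$ and $\lambda_k^{(m)}\le\lambda_k/(1-\eta)$.
\end{lem}
\begin{proof}
Let $E$ be the span of the first $k$ non-constant eigenfunctions. The projection $\Pi_E$ onto $E$ is orthogonal both in $L^2(q)$ and for the energy form. Let $0\ne f\in E$ and $p=\Pi f$. By Lemma~\ref{core},
\[
\langle\nabla\Pi_Ep,\nabla f\rangle=\langle\nabla p,\nabla f\rangle=\|\nabla p\|^2\ge(1-\eta)\|\nabla f\|^2 .
\]
So $\Pi$ is injective on $E$, and $\|\nabla\Pi_Ep\|^2\ge\|\nabla p\|^4/\|\nabla f\|^2\ge(1-\eta)\|\nabla p\|^2$. Hence
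\[
\|p\|^2\ge\|\Pi_Ep\|^2\ge\|\nabla\Pi_Ep\|^2/\lambda_k\ge(1-\eta)\|\nabla p\|^2/\lambda_k .
\]
Since $p$ has mean zero, the Rayleigh quotient is at most $\lambda_k/(1-\eta)$ on the $(k+1)$-dimensional space spanned by $\Pi E$ and the constants.
\end{proof}

\section{Convergence rates for the discrete eigenproblem}\label{discrete}

We now control the error made by replacing integrals with the sums \eqref{forms}. This requires a comparison of the second and fourth moments of polynomials under a density that need not be log-concave.

\subsection{Moments of polynomials}

We use the following theorem \cite{Bou,CW}. There is an absolute constant $C_0>1$ such that, for every log-concave probability measure $\mu$ on $\R^d$ and every $p\in\cP_m$,
\begin{align}\label{bourgain}
\|p\|_{L^8(\mu)}\le C_0^m\|p\|_{L^2(\mu)}.
\end{align}
We transfer it to $q$ by the entropy argument of \cite{CE}, which we include for completeness. Write $\Ent_\mu(g)=\int g\log\big(g/\!\int g\,d\mu\big)\,d\mu$.

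\begin{lem}\label{hyper}
For $q\in\cQ_{d,\kappa}$ and $p\in\cP_m$ we have $\|p\|_{L^4(q)}\le H\|p\|$, where $H=C_0^{2e^\kappa m}$.
\end{lem}
\begin{proof}
For $\kappa=0$ this follows from \eqref{bourgain}, so let $\kappa>0$. Let $g$ have polynomial growth and be bounded below by a positive constant. Put $F=Q_\epsilon g$ and, with $t=1/\epsilon$,
\[
\mathcal{E}(\epsilon)=\int g\log g\;q\,dx-\int F\log F\;q_\epsilon\,dy=\int\Ent_{q^{t,ty}}(g)\,q_\epsilon(y)\,dy .
\]
The equation $\partial_\epsilon F=\cL_\epsilon F-\frac12\Delta F$ gives $\mathcal{E}'=\frac12\int|\nabla F|^2F^{-1}q_\epsilon\,dy$.

We have $\nabla F=tF\,(a'-a)$, where $a$ is the mean of $q^{t,ty}$ and $a'$ is the mean of the probability density $g\,q^{t,ty}/F$. By \eqref{subgauss} and the variational formula for relative entropy,
\[
v\cdot(a'-a)\le\Ent_{q^{t,ty}}(g)/F+|v|^2/2\qquad(v\in\R^d).
\]
Hence $|a'-a|^2\le2\Ent_{q^{t,ty}}(g)/F$, and so $\mathcal{E}'\le\mathcal{E}/\epsilon^2$. By \eqref{Qdecay} with $m=0$, the variance of $F$ under $q_\epsilon$ tends to zero as $\epsilon\to\infty$. Therefore $\mathcal{E}(\epsilon)\to\Ent_q(g)$. Integrating the differential inequality from $1/\kappa$ to $\infty$ gives
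\begin{align}\label{entropy}
\Ent_q(g)\le e^\kappa\int\Ent_{q^{\kappa,\kappa y}}(g)\,q_{1/\kappa}(y)\,dy .
\end{align}
By dominated convergence this extends to all $g\ge0$ of polynomial growth.

Take $p\ne0$ and $g=|p|^r$ with $2\le r\le4$. Each $\mu=q^{\kappa,\kappa y}$ is log-concave. So Jensen's inequality and \eqref{bourgain} give
\[
\Ent_\mu(g)\le\left(\int g\,d\mu\right)\log\frac{\int g^2d\mu}{(\int g\,d\mu)^2}\le2rm\log C_0\int g\,d\mu .
\]
Inserting this in \eqref{entropy}, we find
\[
\frac d{dr}\log\|p\|_{L^r(q)}=\frac{\Ent_q(|p|^r)}{r^2\int|p|^rq\,dx}\le\frac{2e^\kappa m\log C_0}{r}.
\]
Integrating from $r=2$ to $r=4$ completes the proof.
\end{proof}

\subsection{Sampling error in the two matrices}

Let $p_1,\dots,p_M$ be an orthonormal basis of $\cP_m$ in $L^2(q)$. By Lemma~\ref{hyper}, each entry $B(p_a,p_b)$ has mean $\delta_{ab}$ and variance at most $H^4/N$. Applying the lemma to each partial derivative gives
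\[
\big\||\nabla p|^2\big\|\le\sum_{i=1}^d\big\|(\partial_ip)^2\big\|\le H^2\|\nabla p\|^2 .
\]
So the same mean and variance bounds hold for the entries of $A$, in a basis of $\cP_m$ modulo constants that is orthonormal for the energy form.

Put $\delta=1/(4m)$ and apply Markov's inequality to the squared Frobenius norms of the two error matrices. Outside an event of probability
\[
\frac{2M^2H^4}{N\delta^2}\le\frac{32m^2(2d)^{2m}C_0^{8e^\kappa m}}{N}\le\frac{(C_\kappa d)^{2m}}{N},
\]
we have, for all $p,v\in\cP_m$,
\begin{align}\label{gram}
|B(p,v)-\langle p,v\rangle|\le\delta\|p\|\|v\|,\qquad|A(p,v)-\langle\nabla p,\nabla v\rangle|\le\delta\|\nabla p\|\|\nabla v\| .
\end{align}
We work on this event from now on. In particular, $B$ is positive definite.

\subsection{Bounding the errors in eigenvalues and eigenfunctions}

By \eqref{gram} and the min-max principle,
\[
(1-1/m)\lambda_k^{(m)}\le\frac{1-\delta}{1+\delta}\,\lambda_k^{(m)}\le\hat\lambda_k\le\frac{1+\delta}{1-\delta}\,\lambda_k^{(m)}\le(1+1/m)\lambda_k^{(m)}.
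\]
Since $\lambda_k^{(m)}\ge\lambda_k$, this gives the lower bound in part (a) of Theorem~\ref{upper}. If $C_\kappa$ is large enough, the condition $C_\kappa(1+\lambda_k)\le m$ implies $\eta(\lambda_k)\le1/2$. Lemma~\ref{ritz} then gives $k<M$ and $\hat\lambda_k\le(1+4\eta(\lambda_k)+1/m)\lambda_k$. This proves (a).

For part (b), use the norm $\|v\|_*^2=\|v\|^2+\lambda^{-1}\|\nabla v\|^2$, so that $\|\phi\|_*=\sqrt2$. Let $p=\Pi\phi$. By Lemma~\ref{core} and \eqref{gap},
\[
\|\phi-p\|_*\le\zeta:=\sqrt{(1+e^\kappa\lambda)\,\eta(\lambda)}.
\]
For $v\in\cP_m$ we have $\langle\nabla p,\nabla v\rangle=\langle\nabla\phi,\nabla v\rangle=\lambda\langle\phi,v\rangle$. Thus \eqref{gram} gives
\begin{align}\label{residual}
|\lambda^{-1}A(p,v)-B(p,v)|\le|\langle\phi-p,v\rangle|+\delta\|p\|_*\|v\|_*\le2(\zeta+\delta)\|v\|_* .
\end{align}
Expand $p=\sum_jc_j\hat\phi_j$, and let $\mathcal{I}=\{j:|\hat\lambda_j-\lambda|>\vartheta\lambda\}$. Define
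\[
p_{\mathcal I}=\sum_{j\in\mathcal I}c_j\hat\phi_j,\qquad v=\sum_{j\in\mathcal I}\operatorname{sign}(\hat\lambda_j-\lambda)\,c_j\hat\phi_j,\qquad b^2=\sum_{j\in\mathcal I}(1+\hat\lambda_j/\lambda)\,c_j^2 .
\]
By \eqref{gram}, both $\|v\|_*$ and $\|p_{\mathcal I}\|_*$ are at most $b/\sqrt{1-\delta}$. For $j\in\mathcal I$ we have $|\hat\lambda_j-\lambda|\ge\frac\vartheta3(\hat\lambda_j+\lambda)$, so the left side of \eqref{residual} is at least $\vartheta b^2/3$. It follows that
\[
\|p_{\mathcal I}\|_*\le\frac{6(\zeta+\delta)}{\vartheta(1-\delta)}\le\frac{8(\zeta+\delta)}{\vartheta}.
\]
The function $\hat\phi=p-p_{\mathcal I}$ lies in the required span and satisfies $\|\phi-\hat\phi\|_*\le9(\zeta+\delta)/\vartheta$. Since $\zeta+\delta$ is at most a constant depending on $\kappa$ times $(1+\lambda)/\sqrt m$, the proof of Theorem~\ref{upper} is complete.

\section{Lower bound for arbitrary estimators}\label{lowerproof}

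We prove Theorem~\ref{lower} by comparing a Gaussian density with a mixture of strongly log-concave densities. Put $n=d-k\ge d/2$ and
\[
m=\lceil8\log N/\log n\rceil .
\]
For large $d$ we have $m\le n^{1/8}$ and $m\le C\log N/\log d$. In this appendix all constants are absolute, and $o(1)$ is uniform in the allowed $N$ and $k$ as $d\to\infty$. We first work on $\R\times\R^n$, with coordinates $(s,z)$.

\subsection{Construction of the potentials}

Let $G$ be a standard normal variable and set $W(s)=\E\sech(s-G)$. The function $W$ is smooth and even, and $W(s)\ge ce^{-|s|}$. Since $W(s)e^{s^2/2}$ is the Laplace transform of a positive function, $(\log W)''\ge-1$. Let $\pi$ be the probability density proportional to $e^{-V}$, where $V(s)=\frac32s^2+\log W(s)$. Then $V''\ge2$. Let $\gamma$ be the centered Gaussian density on $\R^n$ with covariance $I/4$. By \eqref{chisq},
\begin{align}\label{smallball}
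\gamma\big(|z|<\sqrt n/4\big)\le e^{-n/8}.
\end{align}

Let $T$ be a tensor of order $m$ on $\R^n$ with independent standard normal entries, and let $H_T(u)=\langle T,u^{\otimes m}\rangle$. Then $\E H_T(u)H_T(u')=(u\cdot u')^m$. Fix a smooth function $\varphi$ with values in $[0,1]$, equal to $0$ on $[0,1/8]$ and to $1$ on $[1/4,\infty)$. Define
\[
\xi(z)=\varphi\big(|z|/\sqrt n\big)\,H_T(z/|z|),
\]
and
\[
q_T(s,z)\propto\pi(s)\gamma(z)\sech(s-\xi(z)),\qquad q_*(s,z)\propto\pi(s)\gamma(z)W(s).
\]
The density $q_*$ is Gaussian, with potential $\frac32s^2+2|z|^2$. So $q_*\in\cQ_{n+1,0}$ and $\lambda_1(q_*)=3$.

\begin{lem}\label{convex}
With probability $1-o(1)$ over $T$, we have $q_T\in\cQ_{n+1,0}$.
\end{lem}
\begin{proof}
Let $\|T\|$ be the supremum of $\langle T,u_1\otimes\dots\otimes u_m\rangle$ over unit vectors $u_j$. For $a_j\in[-1,1]$, induction gives $1-\prod a_j\le\sum(1-a_j)$. Hence, for unit vectors,
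\[
|u_1\otimes\dots\otimes u_m-u_1'\otimes\dots\otimes u_m'|^2\le\sum_j|u_j-u_j'|^2 .
\]
The Sudakov--Fernique comparison with the process $\sum_jZ_j\cdot u_j$, for independent standard Gaussian vectors $Z_j$, yields $\E\|T\|\le m\sqrt n$.

On the unit sphere, $|H_T|\le\|T\|$, $|\nabla H_T|\le m\|T\|$ and $\|\nabla^2H_T\|_{\rm op}\le m^2\|T\|$. Since $\xi$ vanishes for $|z|\le\sqrt n/8$, the chain rule gives $\sup_z\|\nabla^2\xi\|_{\rm op}\le Cm^2\|T\|/n$. The expectation of this bound is at most $Cm^3/\sqrt n=o(1)$. So $\sup_z\|\nabla^2\xi\|_{\rm op}\le3$ with probability $1-o(1)$.

Up to a constant, the potential of $q_T$ is $V(s)+2|z|^2+\psi(s-\xi(z))$ with $\psi=\log\cosh$. Its Hessian is
\[
\begin{pmatrix}V''&0\\0&4I-\psi'\,\nabla^2\xi\end{pmatrix}+\psi''\begin{pmatrix}1\\-\nabla\xi\end{pmatrix}\begin{pmatrix}1\\-\nabla\xi\end{pmatrix}^{\!\top}.
\]
This is at least $I$, because $V''\ge2$, $|\psi'|\le1$ and $\psi''\ge0$.
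\end{proof}

\subsection{The shift in the spectral gap}

\begin{lem}\label{shift}
There is $c_0\in(0,1]$ such that $\lambda_1(q_T)\le3-c_0/m$ with probability at least $0.99-o(1)$ over $T$.
\end{lem}
\begin{proof}
Let $a_*=\int W\pi\,ds$, a positive absolute constant. Consider the probability density $a_*^{-1}\pi(s)\gamma_1(g)\sech(s-g)$ on $\R^2$, where $\gamma_1$ is the standard normal density. Under it, $s$ and $g$ have mean zero and $s$ has variance $1/3$. Their covariance $\varrho$ is positive, because $\pi$ and $\gamma_1$ are even and $\sech(s-g)>\sech(s+g)$ for $s,g>0$.

We show that the corresponding moments of $(s,\xi)$ under $q_T$ are almost the same. For $\Psi\in\{1,s,s^2,g,sg\}$ put
\[
\bar\Psi(g)=\int\Psi(s,g)\sech(s-g)\pi(s)\,ds .
\]
These functions are bounded, since $|g|\sech(s-g)\le|s|+1$. Let $z,z'$ be independent with density $\gamma$, and let $u,u'$ be their directions. If $|z|,|z'|\ge\sqrt n/4$, then $\xi(z)$ and $\xi(z')$ are standard normal variables with correlation $(u\cdot u')^m$. Expanding in Hermite polynomials shows that the covariance of $\bar\Psi(\xi(z))$ and $\bar\Psi(\xi(z'))$ is at most $|u\cdot u'|\Var\bar\Psi(G)$. With \eqref{smallball} and $\E|u\cdot u'|\le n^{-1/2}$, this gives
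\[
\E\left(\int\bar\Psi(\xi(z))\gamma(z)\,dz-\E\bar\Psi(G)\right)^2\le Cn^{-1/2}.
\]
With probability $1-o(1)$, all five differences are therefore at most $n^{-1/5}$. On that event the normalizing constant of $q_T$ is at least $a_*/2$, and
\[
\Var_{q_T}(s)=\tfrac13+\mathcal{O}(n^{-1/5}),\qquad\Cov_{q_T}(s,\xi)=\varrho+\mathcal{O}(n^{-1/5}).
\]

Next we bound the energy of $\xi$. For orthogonal unit vectors $u$ and $v$, the derivative $v\cdot\nabla H_T(u)$ is a sum of $m$ independent standard normal variables. So the tangential gradient of $H_T$ on the sphere has mean square $m(n-1)$. Hence $\E|\nabla\xi(z)|^2\le Cm$ for every $z$. By Markov's inequality, after discarding a further event of probability $0.01$, we have $\int|\nabla\xi|^2q_T\le C_1m$. We may enlarge $C_1$ so that $C_1\ge\max(\varrho,2\varrho^2)$.

Take $f=s+\beta\xi(z)$ with $\beta=\varrho/(C_1m)\le1$. Since $\xi$ does not depend on $s$,
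\[
\int|\nabla f|^2q_T\le1+C_1m\beta^2=1+\varrho\beta .
\]
Since $\beta\ge cn^{-1/8}$, for large $d$ we also have
\[
\Var_{q_T}(f)\ge\tfrac13+2\varrho\beta-\mathcal{O}(n^{-1/5})\ge\tfrac13(1+5\varrho\beta).
\]
As $\varrho\beta\le1$, we conclude that $\lambda_1(q_T)\le3(1+\varrho\beta)/(1+5\varrho\beta)\le3-2\varrho\beta$. This is the claim with $c_0=2\varrho^2/C_1$.
\end{proof}

\subsection{Indistinguishability of the samples}

\begin{lem}\label{tv}
The total variation distance between $q_*^{\otimes N}$ and the mixture $\E_T\,q_T^{\otimes N}$ is $o(1)$.
\end{lem}
\begin{proof}
We generate both samples by rejection. Draw independent points $(s_i,z_i)$, $i\ge1$, from $\pi\otimes\gamma$. Attach a mark $g_i$ to each point, accept the point with probability $\sech(s_i-g_i)$, and keep the first $N$ accepted points. If the marks are independent standard normal variables, the output has law $q_*^{\otimes N}$. If $g_i=\xi(z_i)$, the output has law $\E_T\,q_T^{\otimes N}$.

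In the first experiment each point is accepted with probability $a_*$. So with probability $1-o(1)$, at least $N$ of the first $N'=\lceil2N/a_*\rceil$ points are accepted. It therefore suffices to show that the first $N'$ marked points have laws at distance $o(1)$ in the two experiments.

Condition on the points. By \eqref{smallball}, all of them satisfy $|z_i|\ge\sqrt n/4$, except with probability $N'e^{-n/8}=o(1)$. The marks then have law $\mathcal N(0,I)$ in the first experiment and $\mathcal N(0,\Sigma)$ in the second, where $\Sigma_{ij}=(u_i\cdot u_j)^m$ and $u_i=z_i/|z_i|$. If $\|\Sigma-I\|_F\le1/2$, their relative entropy is at most $\frac12\|\Sigma-I\|_F^2$. By Pinsker's inequality, their total variation distance is thus at most $2\|\Sigma-I\|_F$ in all cases. Finally, for $i\ne j$,
\[
\E(u_i\cdot u_j)^{2m}=\frac{(2m-1)!!}{n(n+2)\cdots(n+2m-2)}\le\left(\frac{2m}n\right)^m\le n^{-m/2}\le N^{-4}.
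\]
So $\E\|\Sigma-I\|_F\le N'/N^2=o(1)$.
\end{proof}

We can now prove Theorem~\ref{lower}. Multiply $q_*$ and $q_T$ by the density of $k-1$ independent centered Gaussian coordinates of variance $1/2$, and keep the same names for the resulting densities on $\R^d$. This preserves strong convexity and Lemma~\ref{tv}. It adds $k-1$ eigenvalues equal to $2$, and every other new eigenvalue is at least $2$ more than a positive eigenvalue. Hence $\lambda_k(q_*)=3$. By Lemmas~\ref{convex} and~\ref{shift}, there is a set $\mathcal G$ of tensors, of probability at least $0.98$, on which $q_T\in\cQ_{d,0}$ and $\lambda_k(q_T)\le3-c_0/m$.

Given an estimator $\tilde\lambda$, consider the event $\mathcal A=\{\tilde\lambda>3-c_0/(2m)\}$. If $q_*^{\otimes N}(\mathcal A)\le2/3$, then under $q_*$ the error is at least $c_0/(2m)$ with probability at least $1/3$. Otherwise Lemma~\ref{tv} gives $\E_T\,q_T^{\otimes N}(\mathcal A)\ge2/3-o(1)$, so some $T\in\mathcal G$ has $q_T^{\otimes N}(\mathcal A)\ge1/3$. Under this $q_T$ the error again is at least $c_0/(2m)$ with probability at least $1/3$. Since $m\le C\log N/\log d$, the proof of Theorem~\ref{lower} is complete.

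\end{document}
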